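\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Zakharov-Kuznetsov equation on $\R\times\T^2$]{The Zakharov-Kuznetsov equation in three space dimensions with periodic transverse variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov-Kuznetsov equation on $\R\times\T^2$ is locally well-posed in $H^s$ for $s\ge\frac34$, which is exactly the range where the flow map is of class $C^2$. For data of any size in the energy space $H^1$ the solutions are global and unconditionally unique. This is applied to the transverse stability of planar solitons.
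\end{abstract}

\maketitle

\section{Introduction and main results}

The Cauchy Problem for the Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
u_t+\pd_x\Delta u+\pd_x(u^2)=0,\qquad u(0,x,y)=u_0(x,y),
\end{equation}
with $u$ real, $x\in\R$ and $y$ periodic, is the natural framework for transverse perturbations of the Korteweg-de Vries soliton. On $\R\times\T$, Linares, Pastor and Saut \cite{LPS} solved it locally in $H^s$ for $s>\frac32$. Molinet and Pilod \cite{MP} reached the energy space $H^1$ and thereby obtained global solutions, on which Yamazaki \cite{Y} based the stability theory of line solitons. The local result was extended to $s>\frac9{10}$ by Osawa \cite{O}. Cao-Labora \cite{CL} treated $s>\frac34$, as well as $s>\frac12$ under a low frequency condition, and showed that Picard iteration cannot do better. Global solutions below the energy space were constructed by Osawa and Takaoka \cite{OT} and, for $s>\frac{11}{13}$, by Nowicki-Koth \cite{NK}.

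\medskip

In the physical dimension three, Herr and Kinoshita \cite{HK} proved local well-posedness in $H^s(\R^3)$ for $s>-\frac12$, using dispersion in all directions. For a bounded cross section with Dirichlet conditions, Faminskii \cite{F} obtained global existence and uniqueness in spaces with a weight in $x$. On $\R\times\T^2$ the energy method gives local solutions for $s>\frac52$, but to our knowledge global well-posedness in $H^s(\R\times\T^2)$ has been open for every $s$. Here we settle this problem.

Throughout, $Y$ is an arbitrary flat two-torus or a flat cylinder $\R\times\T$. The spaces $X^T_{s,b}$ are recalled in Section 3.

\begin{theorem}\label{local}
Let $s\ge\frac34$. Then \eqref{ZK} is locally well-posed in $H^s(\R\times Y)$. More precisely, there is $b>\frac12$ such that every $u_0\in H^s$ has a unique solution $u\in X^T_{s,b}\subset C([-T,T],H^s)$, where $T>0$ depends only on $\|u_0\|_{H^{3/4}}$, and $u$ depends analytically on $u_0$.

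If $Y$ is a torus and $s<\frac34$, then there is no $t\neq0$ for which the flow map $u_0\mapsto u(t)$ is of class $C^2$ at the origin of $H^s$.
\end{theorem}

Thus the second periodic variable costs no regularity. The endpoint $s=\frac34$ is included, and by restriction to data independent of one variable it is also obtained on $\R\times\T$.

\begin{theorem}\label{global}
Let $s\ge1$. Then \eqref{ZK} is globally well-posed in $H^s(\R\times Y)$, and the solutions conserve mass and energy. Every distributional solution in $L^\infty(I,H^1)$, where $I$ is an interval containing $0$, coincides with the global solution having the same data.
\end{theorem}

This allows us to carry Yamazaki's stability criterion over to three dimensions. Let $Q_c(x)=\frac{3c}2\cosh^{-2}(\frac{\sqrt c}2x)$, $c>0$. The planar soliton $Q_c(x-ct)$ is called orbitally stable if $\sup_t\inf_{x_0}\|u(t)-Q_c(\cdot-x_0)\|_{H^1}\to0$ as $u_0\to Q_c$ in $H^1$.

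\begin{kor}\label{stab}
Let $Y$ be a torus and $\lambda_1$ the first positive eigenvalue of $-\Delta_y$. Then the planar soliton is orbitally stable in $H^1(\R\times Y)$ if $5c<4\lambda_1$, and unstable if $5c>4\lambda_1$.
\end{kor}

Our starting point is the bilinear estimate by which Gr\"unrock \cite{G} treated the modified ZK equation on $\R^3$, and which goes back to Gr\"unrock, Panthee and Silva \cite{GPS}. Once the $x$-frequencies are frozen, the phase is that of a Schr\"odinger equation in $y$. Resonant $y$-frequencies then lie in thin annuli, whose small area yields half an $x$-derivative. For periodic $y$ this gain is lost, but the annuli are still there, and we use them in two ways. If three interacting waves have nearly the same velocity in $x$, we count parallelograms in one annulus. Otherwise we intersect two annuli. As in \cite{G}, the resulting estimate just misses the required modulation exponent, and interpolation with a crude $L^2$ bound repairs this. Other borrowed ideas are indicated where they occur.

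\section{Estimates for products of free solutions}

Let $Y^*\subset\R^2$ be the dual group of $Y$, with Haar measure $d\eta$. For a torus this is the counting measure on a lattice. Every unit disc has measure $\ls1$, and constants may depend on $Y$. We write $\zeta=(\xi,\eta)\in\R\times Y^*$, $\phi(\zeta)=\xi(\xi^2+|\eta|^2)$ and $U(t)=e^{-t\pd_x\Delta}$. The letters $K,M,N,N_j$ denote dyadic numbers $\ge1$, and $P_N$ is the projection to $N\le\lb\zeta\rb<2N$.

For triples with $\zeta_1+\zeta_2+\zeta_3=0$ put
$$\Omega=\phi(\zeta_1)+\phi(\zeta_2)+\phi(\zeta_3),\qquad c_j=3\xi_j^2+|\eta_j|^2,\qquad V=\max_{i,j}|c_i-c_j|.$$
From $\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3$ one obtains
\begin{align}
\Omega&=\xi_1(c_1-c_3)+\xi_2(c_2-c_3)-6\xi_1\xi_2\xi_3\label{id1}\\
&=\xi_1(c_1-c_3)+\xi_2\big(|\eta_2|^2-|\eta_3|^2+3\xi_1^2\big).\label{id2}
\end{align}
Let $\{i,j,l\}=\{1,2,3\}$. If $\xi_l$ and all three $\eta$'s are fixed, then $\Omega$ is a polynomial in $\xi_i$ of degree at most two, with derivative $c_i-c_j$. Hence, for $k\in\R$ and $L,\mu>0$,
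\begin{equation}\label{section}
|\{\xi_i:\ |\Omega-k|\le L,\ |c_i-c_j|\ge\mu\}|\ls L/\mu.
\end{equation}

We shall twice use the uniform monotonicity theorem, see \cite[Chapter 3]{vdD}. It says that the domain of a semi-algebraic function of one variable splits into $O(1)$ points and intervals on which the function is continuous and monotone. The bound depends on the number and the degrees of the defining polynomials, but not on their coefficients.

The first lemma is what remains of the bilinear estimate of \cite{G} in our setting. The comparison of a lattice sum with a volume follows Davenport \cite{D}. For a recent use of this principle for ZK on $\R\times\T$ see \cite{BHWY}.

\begin{lemma}\label{bil}
Let $N_1\le N_2$, and let $J$ be an interval of length $T\le1$. Then
$$\|\pd_x(UP_{N_1}u_0\,UP_{N_2}v_0)\|_{L^2(J\times\R\times Y)}\ls N_1(1+TN_1)^{\frac14}\|u_0\|_{L^2}\|v_0\|_{L^2}.$$
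\end{lemma}

\begin{proof}
Take $J=[0,T]$ and multiply by $\chi(t/T)$, where $\chi$ is a Schwartz function with $|\chi|\ge1$ on $[0,1]$ and $\widehat\chi$ supported in $[-1,1]$. By Plancherel and Cauchy-Schwarz it suffices to show that
\begin{equation}\label{E}
T\xi^2|E|\ls N_1^2(1+TN_1)^{\frac12}
\end{equation}
uniformly in $\tau$ and $\zeta$ with $\xi\ne0$, where
$$E=\{\zeta_1:\ |\xi_1|,|\eta_1|\le2N_1,\ |\phi(\zeta_1)+\phi(\zeta-\zeta_1)-\tau|\le T^{-1}\}.$$
If $|\zeta|\gg N_1$, then \eqref{section} gives $|E|\ls N_1^2T^{-1}|\zeta|^{-2}$, which is enough.

Let $|\zeta|\ls N_1$. Regard $E$ as a subset of $\R^3$, and let $h(\eta_1)$ be the length of its section at $\eta_1\in\R^2$. The phase is quadratic in $\xi_1$ with leading coefficient $3\xi$, so $h\ls(T|\xi|)^{-1/2}$. For fixed $\xi_1$ the phase is $\xi|\eta_1|^2$ plus an affine function of $\eta_1$, so $\eta_1$ lies in an annulus of area $\ls(T|\xi|)^{-1}$. Thus $\int_{\R^2}h\ls N_1(T|\xi|)^{-1}$.

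Each section consists of at most two intervals with semi-algebraic endpoints. Therefore $h$ has $O(1)$ monotone pieces on every line. Comparing sums with integrals, one lattice direction at a time, we get
$$\int_{Y^*}h\,d\eta_1\ls\int_{\R^2}h+N_1\sup h\ls N_1(T|\xi|)^{-1}+N_1(T|\xi|)^{-\frac12}.$$
Since $|\xi|\ls N_1$, this proves \eqref{E}.
\end{proof}

For the finer estimates we use Tao's multiplier norms \cite{T}. If $A$ is a set of triples with sum zero in $\R$, in $Y^*$ or in $\R\times Y^*$, let $[A]$ be the best constant in
$$\int_Af_1f_2f_3\le[A]\,\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2},$$
where $f_j\ge0$ is evaluated at the $j$-th entry. Clearly $[A\cup B]\le[A]+[B]$. Cauchy-Schwarz and Fubini give two more rules.
\begin{itemize}
\item[(R1)] If, for some $j$, all sections of $A$ with fixed $j$-th entry have measure $\le m$, then $[A]^2\le m$.
\item[(R2)] If $(\eta_1,\eta_2,\eta_3)\in B$ on $A$, and all sections of $A$ with fixed $\eta$'s have norm $\le a$, then $[A]\le a[B]$. The same holds with $\xi$ and $\eta$ exchanged.
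\end{itemize}

The next lemma replaces the area of an annulus. It is a variant of Zygmund's $L^4$ inequality \cite{Z}. Closely related bounds for annuli are due to Bourgain, Burq and Zworski \cite{BBZ}.

\begin{lemma}\label{annulus}
Let $1\le D\ls N^{8/5}$ and $k\in\R$. Let $B$ be the set of triples in $Y^*$ with sum zero such that
$$\big||\eta_2|^2-|\eta_3|^2-k\big|\le D,\qquad\max(|\eta_2|,|\eta_3|)\gs N.$$
Then $[B]^2\ls D^{15/16}$.
\end{lemma}

\begin{proof}
Let $S=\{nD\le|\eta|^2<(n+1)D\}$ with an integer $n\ge0$, and let $r$ be the outer radius of $S$. Let $m(S)$ be the supremum of the measures of the intersections of $S$ with discs of radius $\sqrt{2D}$. The width of $S$ is at most $D/r\le\sqrt D$. Covering by unit discs, we find
\begin{equation}\label{mS}
m(S)\ls\sqrt D\,(1+D/r)\ls D.
\end{equation}
We claim that every $g\ge0$ supported in $S$ satisfies
\begin{equation}\label{zyg}
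\|g*g\|_{L^2}^2=\int g(\eta)g(\eta+p)g(\eta+q)g(\eta+p+q)\,d\eta\,dp\,dq\ls m(S)\|g\|_{L^2}^4.
\end{equation}
With $z=2\eta+p+q$ the four vertices are $\frac12(z\pm p\pm q)$. Taking signed sums of their squared lengths gives $|z\cdot p|,|z\cdot q|,|p\cdot q|\le D$. Among three lines in the plane, two enclose an angle of at most $\frac\pi3$. So one of $p,q,z$ has length at most $\sqrt{2D}$, and by symmetry we may assume that it is $p$ or $z$. We bound the integrand by
$$g(\eta)^2g(\eta+q)^2+g(\eta+p)^2g(\eta+p+q)^2,$$
keeping the condition that all vertices belong to $S$. In either term fix the two vertices which appear. Then a third vertex lies in $S$, within distance $\sqrt{2D}$ of a fixed vertex or of its negative. This proves \eqref{zyg}.

Now split $f_2$ and $f_3$ into pieces $g_2,g_3$ supported in such annuli $S_2,S_3$. On $B$ each $S_2$ interacts with $O(1)$ annuli $S_3$, and conversely. In an interacting pair one outer radius is $\gs N\gs D^{5/8}$, and for that annulus \eqref{mS} gives $m(S)\ls D^{7/8}$. Hence
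$$\|g_2*g_3\|_{L^2}^2\le\|g_2*g_2\|_{L^2}\|g_3*g_3\|_{L^2}\ls D^{\frac{15}{16}}\|g_2\|_{L^2}^2\|g_3\|_{L^2}^2.$$
Summation over the interacting pairs by Cauchy-Schwarz finishes the proof.
\end{proof}

From now on $M\le N$ are fixed. For $K\le N$ let $\Sigma_K$ be the set of triples in $\R\times Y^*$ with sum zero such that $|\xi_1|\le\min(|\xi_2|,|\xi_3|)$ and
$$K\le\max_j\lb\xi_j\rb<2K,\qquad M\le\min_j\lb\zeta_j\rb<2M,\qquad N\le\max_j\lb\zeta_j\rb<2N.$$
If $K\ge2$, then $|\xi_2|\sim|\xi_3|\sim K$ on $\Sigma_K$. We first consider waves with similar velocities.

\begin{lemma}\label{slow}
Let $L\ge1$ and $A_K=\Sigma_K\cap\{V\le N^{23/15},\ |\Omega|\le L\}$. These sets are empty unless $M\sim N$, and
$$\sum_KK[A_K]\ls N^{\frac34}L^{\frac14}+N^{\frac{11}{15}}L^{\frac12}.$$
\end{lemma}

\begin{proof}
If $M\ll N$, then $V\sim N^2$, which gives the first assertion. For bounded $N$ the estimate follows from (R1), so let $N$ be large and put $\mu_0=N^{23/15}$. The largest $|\xi_j|$ is at least $2|\xi_1|$, whence $\frac94\max_j\xi_j^2\le V+|\eta_1|^2$. Since $V\ll N^2$, this forces $\max(|\eta_2|,|\eta_3|)\gs N$. Thus Lemma \ref{annulus} is available for $D\ls\mu_0$.

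For $K\ge2$, identity \eqref{id1} gives $|\xi_1|K^2\ls L+KV$. Hence the following two cases cover $A_K$.

\smallskip
\emph{Case 1: $|\xi_1|\ls LK^{-2}$.} This includes $K=1$. For frozen $\xi$'s we have
$$|\eta_2|^2-|\eta_3|^2=3(\xi_3^2-\xi_2^2)+O(\mu_0).$$
By Lemma \ref{annulus}, (R1) and (R2), this part of $A_K$ has squared norm $\ls LK^{-2}\mu_0^{15/16}$. Its total contribution is $\ls L^{1/2}N^{23/32}\log N\ls L^{1/2}N^{11/15}$.

\smallskip
\emph{Case 2: $K\ge2$ and $|\xi_1|\ls V/K$.} Let $A_{K,\mu}$ be the part where $\mu\le\lb V\rb<2\mu$, for dyadic $1\le\mu\ls\mu_0$. Put
$$m=\min\Big(\frac\mu K,\frac L\mu\Big),\qquad R=\max\Big(\frac LK,\frac{\mu^2}{K^2}\Big),\qquad\text{so that}\quad mR=\frac{L\mu}{K^2}.$$
The sections with fixed $\eta$'s have squared norm $\ls m$ by (R1). Indeed, the bound $\mu/K$ comes from the size of $\xi_1$. The bound $L/\mu$ is needed only for $\mu\ge2$, and it follows from \eqref{section} after splitting according to which $|c_i-c_j|$ equals $V$.

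By \eqref{id2} we have $\big||\eta_2|^2-|\eta_3|^2\big|\ls R$. The same quantity is also at most $|c_2-c_3|+3|\xi_1||\xi_2-\xi_3|\ls\mu$. So Lemma \ref{annulus} with $D\sim\min(1+R,\mu)$ and (R2) yield
$$K^2[A_{K,\mu}]^2\ls K^2m\big(1+R^{\frac{15}{16}}\big)=K^2m+L\mu R^{-\frac1{16}}\le K^2m+L\mu^{\frac78}K^{\frac18}.$$
We take square roots and sum the geometric series in $\mu$, the first of which peaks at $\mu^2\sim KL$. This gives
$$\sum_\mu K[A_{K,\mu}]\ls K^{\frac34}L^{\frac14}+L^{\frac12}\mu_0^{\frac7{16}}K^{\frac1{16}}.$$
It remains to sum over $K\le N$ and to note that $\mu_0^{7/16}N^{1/16}=N^{11/15}$.
\end{proof}

For separated velocities, $V\ge\mu$, estimate \eqref{section} alone bounds the squared norm by $M^2/\mu$, which just fails to reach the energy space. The next lemma improves on this. It takes over the role of the nonlinear Loomis-Whitney inequalities in \cite{HK,KS}. Its proof counts common neighbours, in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

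\begin{lemma}\label{fast}
Let $\mu>0$, $k\in\R$ and $A=\Sigma_K\cap\{V\ge\mu,\ |\Omega-k|\le1\}$. Then
$$[A]^2\ls\frac{MN}{K\mu}.$$
\end{lemma}

\begin{proof}
Since $V\le|c_1-c_2|+|c_1-c_3|$, and since the indices $2$ and $3$ play the same role, we may restrict $A$ to $|c_1-c_3|\ge\mu/2$. One of the $|\eta_j|$ is at most $2M$. By almost orthogonality we may therefore also restrict each $\eta_j$ to a disc of radius $O(M)$. Normalize $\|f_2\|_{L^2}=\|f_3\|_{L^2}=1$ and put
$$G(\zeta_1,\eta_2)=\int\mathbf 1_Af_2(\zeta_2)f_3(\zeta_3)\,d\xi_2,\qquad\zeta_3=-\zeta_1-\zeta_2.$$
By \eqref{section} and (R1), the sections of $A$ with fixed $\eta$'s have norm $\ls\mu^{-1/2}$. By duality,
\begin{equation}\label{G}
\int G(\zeta_1,\eta_2)^2\,d\zeta_1d\eta_2\ls\mu^{-1}.
\end{equation}
With $W=N/K\ge1$, the claim amounts to
\begin{equation}\label{GG}
\int G(\zeta_1,\eta_2)G(\zeta_1,\eta_2')\,d\eta_2d\eta_2'd\zeta_1\ls MW\mu^{-1}.
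\end{equation}
For $K=1$ this follows from \eqref{G} and Cauchy-Schwarz, since then $M^2\le MW$. So let $K\ge2$.

The left side of \eqref{GG} involves two triples $(\zeta_1,\zeta_2,\zeta_3)$ and $(\zeta_1,\zeta_2',\zeta_3')$ in $A$. Call $\eta,\eta'\in\R^2$ \emph{aligned} if $\dist(\eta,\R\eta')\le W$ and $\dist(\eta',\R\eta)\le W$. Consider first the region where $\eta_2,\eta_3'$ or $\eta_2',\eta_3$ are aligned. For fixed $\eta_1$ this condition is symmetric in $\eta_2,\eta_2'$. If $\eta_2$ is fixed as well, it confines $\eta_2'$ to two strips of width $2W$ within a disc of radius $O(M)$, hence to a set of measure $\ls MW$. Schur's test and \eqref{G} give the bound \eqref{GG} for this region.

In the remaining region we write out both factors $G$ and use
$$2f_2(\zeta_2)f_3(\zeta_3)f_2(\zeta_2')f_3(\zeta_3')\le f_2(\zeta_2)^2f_3(\zeta_3')^2+f_2(\zeta_2')^2f_3(\zeta_3)^2.$$
The two terms contribute equally. So we fix $\zeta_2$ and $\zeta_3'$ with $\eta_2,\eta_3'$ not aligned. It suffices to show that the set $Z$ of those $\zeta_1$ for which both triples lie in $A$ has measure $\ls M/\mu$. By \eqref{section}, applied to the first triple, the sections of $Z$ with fixed $\eta_1$ have length $\ls1/\mu$. Thus we only have to prove that
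\begin{equation}\label{cover}
\text{the projection of $Z$ to the $\eta_1$-plane is covered by $O(M)$ unit discs.}
\end{equation}

Completing the square in $\eta_1$, we find for the first triple
$$\Omega-k=-\xi_2\big(|\eta_1-a|^2-\rho\big),\qquad a=\frac{\xi_3}{\xi_2}\eta_2,$$
and for the second one
$$\Omega'-k=-\xi_3'\big(|\eta_1-a'|^2-\rho'\big),\qquad a'=\frac{\xi_2'}{\xi_3'}\eta_3'.$$
Here $\xi_3=-\xi_1-\xi_2$ and $\xi_2'=-\xi_1-\xi_3'$. So $a,a',\rho,\rho'$ are polynomials in $\xi_1$ of degree at most two, which do not depend on $\eta_1$. Put $w=a'-a$. On $Z$ both quotients $\xi_3/\xi_2$ and $\xi_2'/\xi_3'$ have modulus $\sim1$. Since $\eta_2,\eta_3'$ are not aligned, we have there
$$|w|\gs W,\qquad|\eta_1-a|\ls N,$$
$$|\eta_1-a|^2=\rho+O(K^{-1}),\qquad|\eta_1-a'|^2=\rho'+O(K^{-1}).$$
Write $\eta_1=a+\alpha e+\beta e^\perp$ with $e=w/|w|$. Subtraction of the last two relations gives
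$$|\alpha-\alpha_0|\ls\frac1{KW}=\frac1N,\qquad\text{where}\quad\alpha_0=\frac{|w|^2+\rho-\rho'}{2|w|}.$$
As $|\alpha|\ls N$, it follows that $\alpha^2=\alpha_0^2+O(1)$, and so $\beta^2=\rho-\alpha_0^2+O(1)$. Consequently $\eta_1$ lies within distance $O(1)$ of one of the two points
$$\gamma_\pm(\xi_1)=a+\alpha_0e\pm|\rho-\alpha_0^2|^{\frac12}e^\perp.$$
The curves $\gamma_\pm$, defined where $w\neq0$, are semi-algebraic of bounded complexity. They split into $O(1)$ arcs on which both coordinates are monotone. Such an arc meets only $O(M)$ squares of the unit grid inside a disc of radius $O(M)$. This proves \eqref{cover}.
\end{proof}

\section{Proof of the local result}

We work in Bourgain's spaces, with norm
$$\|u\|_{X_{s,b}}=\|\lb\zeta\rb^s\lb\tau-\phi(\zeta)\rb^b\,\widehat u\|_{L^2_{\tau\zeta}},$$
and write $X^T_{s,b}$ for the space of restrictions to $[-T,T]$. The lemmas of Section 2 combine into the following estimate.

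\begin{prop}\label{main}
Let $s\ge\frac34$, $b=\frac12+\frac1{1000}$ and $b'=-\frac12+\frac1{500}$. Then
$$\|\pd_x(uv)\|_{X_{s,b'}}\ls\|u\|_{X_{3/4,b}}\|v\|_{X_{s,b}}+\|u\|_{X_{s,b}}\|v\|_{X_{3/4,b}}.$$
\end{prop}

\begin{proof}
Since $\phi$ is odd, duality and dyadic decomposition lead to the integrals
$$\mathcal I=\int_{\sum\zeta_j=0,\ \sum\tau_j=0}|\xi_3|\prod_{j=1}^3F_j(\tau_j,\zeta_j).$$
Here $F_j\ge0$ has $L^2$-norm one and is supported where $N_j\le\lb\zeta\rb<2N_j$ and $L_j\le\lb\tau-\phi(\zeta)\rb<2L_j$. The index $3$ belongs to the dual function. Let $M=\min N_j$ and $N=\max N_j$. We first show that
\begin{equation}\label{fine}
\mathcal I\ls M^{\frac{11}{15}}(L_1L_2L_3)^{\frac12}+\mathbf 1_{M\sim N}\,M^{\frac34}(L_1L_2L_3)^{\frac14}.
\end{equation}
For this we replace $|\xi_3|$ by $\max_j\lb\xi_j\rb$. The assertion is then symmetric in the indices, so it suffices to integrate over the sets $\Sigma_K$ with weight $K$.

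On the support of the integrand $|\Omega|\ls L_{\max}$. Integration in the $\tau_j$ gives at most $CL_{\min}^{1/2}\prod_j\|F_j(\cdot,\zeta_j)\|_{L^2_\tau}$. By Lemma \ref{slow} the region $V\le N^{23/15}$ occurs only for $M\sim N$ and contributes
$$\ls L_{\min}^{\frac12}\big(N^{\frac34}L_{\max}^{\frac14}+N^{\frac{11}{15}}L_{\max}^{\frac12}\big),$$
in accordance with \eqref{fine}.

In the region $V>N^{23/15}$ we have $V\gs N^2M^{-7/15}$, because $V\sim N^2$ if $M\ll N$. Split $F_j$ into $O(L_j)$ pieces on which $\tau-\phi(\zeta)\in[n_j,n_j+1)$, $n_j\in\Z$. For each choice of pieces $|\Omega+n_1+n_2+n_3|\le3$. We integrate in the $\tau_j$, apply Lemma \ref{fast}, and sum over the $n_j$ by Cauchy-Schwarz. The result is
$$\ls(L_1L_2L_3)^{\frac12}\sum_{K\le N}K\Big(\frac{M^{22/15}}{KN}\Big)^{\frac12}\ls M^{\frac{11}{15}}(L_1L_2L_3)^{\frac12}.$$
This proves \eqref{fine}.

To lower the exponent of $L_3$ we need the crude bound
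\begin{equation}\label{crude}
\mathcal I\ls M^{\frac52}(L_1L_2)^{\frac12}.
\end{equation}
If $N_3=M$, then $|\xi_3|\ls M$, and Cauchy-Schwarz gives $\mathcal I\ls M\cdot M^{3/2}L_{\min}^{1/2}$. Otherwise we may assume $N_1=M$. Then Cauchy-Schwarz and \eqref{E}, with $T^{-1}\sim\max(L_1,L_2)$, give
$$\mathcal I^2\le\|\xi\,(F_1*F_2)\|^2_{L^2}\ls\min(L_1,L_2)\sup_{\tau,\zeta}\xi^2|E|\ls M^{\frac52}L_1L_2.$$
So \eqref{crude} holds in both cases.

We take the geometric mean of the first term in \eqref{fine} and of \eqref{crude}, with weight $\frac1{200}$ on the latter. Since $\frac{199}{200}\cdot\frac{11}{15}+\frac1{200}\cdot\frac52<\frac34-\frac1{200}$, we arrive at
$$\mathcal I\ls M^{\frac34}\big(M^{-\frac1{200}}+\mathbf 1_{M\sim N}\big)(L_1L_2)^{\frac12}L_3^{\frac12-\frac1{400}}.$$
The sums over the $L_j$ now converge, as $b>\frac12$ and $-b'>\frac12-\frac1{400}$. By symmetry let $N_1\le N_2$. With the dual function $w$ we are left with
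$$\sum\Big(\frac M{N_1}\Big)^{\frac34}\Big(\frac{N_3}{N_2}\Big)^s\big(M^{-\frac1{200}}+\mathbf 1_{M\sim N}\big)\,p_{N_1}q_{N_2}r_{N_3},$$
where $p_N=\|P_Nu\|_{X_{3/4,b}}$, $q_N=\|P_Nv\|_{X_{s,b}}$ and $r_N=\|P_Nw\|_{X_{-s,-b'}}$. If $N_1\ll N_2\sim N_3$, the coefficient is $\ls N_1^{-1/200}$. If $N_1\sim N_2\gs N_3$, it is $\ls(N_3/N_2)^s$. We sum over $N_1$ in the first case and over $N_3$ in the second, and then apply Cauchy-Schwarz to the two comparable frequencies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $T\le1$ we have the standard linear estimates
$$\|Uu_0\|_{X^T_{s,b}}\ls\|u_0\|_{H^s},\qquad\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{X^T_{s,b}}\ls T^{1-b+b'}\|F\|_{X_{s,b'}},$$
see \cite[Section 2]{GTV}, and here $1-b+b'>0$. By Proposition \ref{main} the Duhamel term is a bilinear map of norm $O(T^{1-b+b'})$ with respect to $\|\cdot\|_{X^T_{3/4,b}}+\e\|\cdot\|_{X^T_{s,b}}$, uniformly in $\e\ge0$. Choose $\e>0$ with $\e\|u_0\|_{H^s}\le1$. The contraction principle gives a solution, depending analytically on the data, with a lifespan controlled by $\|u_0\|_{H^{3/4}}$. The same estimate on successive short intervals gives uniqueness in all of $X^T_{3/4,b}$.

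The negative statement rests on the two-dimensional obstruction of \cite{CL}, which we verify for completeness. Let $Y$ be a torus, $\eta_*\in Y^*\setminus\{0\}$, $n$ a large integer, $\nu=n|\eta_*|$ and $\delta=\e\nu^{-1/2}$. Let $\widehat g_1$ and $\widehat g_2$ be the indicator functions of
$$[-\delta,\delta]\times\{\pm2n\eta_*\}\qquad\text{and}\qquad\pm\big([\nu-\delta,\nu+\delta]\times\{n\eta_*\}\big).$$
Then the $g_j$ are real, and $\|g_j\|_{H^s}\sim\nu^s\delta^{1/2}$. If the flow map at time $t\neq0$ is $C^2$ at the origin, its second derivative
$$\Phi=-2\int_0^tU(t-t')\pd_x\big(U(t')g_1\,U(t')g_2\big)\,dt'$$
satisfies $\|\Phi\|_{H^s}\ls\nu^{2s}\delta$. Only $\eta_1=-2n\eta_*$, $\eta_2=n\eta_*$ contribute to $\widehat\Phi(\xi,-n\eta_*)$. For these interactions $|\eta_2|=|\eta_3|$ and $c_j=4\nu^2+O(\nu\delta)$, so that $\Omega=O(\nu\delta^2)=O(\e^2)$ by \eqref{id2}. Fix $\e$ so small that $|t\Omega|\le1$. Then $|\widehat\Phi(\xi,-n\eta_*)|\gs|t|\nu\delta$ for $|\xi-\nu|\le\delta$, and therefore $\|\Phi\|_{H^s}\gs|t|\nu^{s+1}\delta^{3/2}$. Letting $n\to\infty$ we obtain $s\ge\frac34$.
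\end{proof}

\section{Proof of the global results}

\begin{proof}[Proof of Theorem \ref{global}]
Smooth solutions conserve the mass $\|u\|_{L^2}^2$ and the energy
$$\mathcal E(u)=\int_{\R\times Y}\tfrac12|\nabla u|^2-\tfrac13u^3.$$
By Theorem \ref{local} and approximation, so do the solutions with $H^1$ data. Since $\|u\|_{L^3}^3\ls\|u\|_{L^2}^{3/2}\|u\|_{H^1}^{3/2}$, the $H^1$-norm stays bounded. The lifespan in $H^s$ depends only on the $H^{3/4}$-norm, so iteration gives global well-posedness.

For uniqueness let $u\in L^\infty(I,H^1)$ be a distributional solution, where we may assume $|I|\le1$. It suffices to show that $u$ is the restriction of an element of $X_{3/4,b}$. This is the strategy of Zhou \cite{Zh}, and we carry it out on frequency dependent time intervals, as in Koch and Tzvetkov \cite{KT}. Constants may now depend on $u$.

Put $F=-\pd_x(u^2)$ and consider the statement
\begin{equation}\label{Ha}
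\|P_NF\|_{L^1(J,L^2)}\ls N^{-1}\quad\text{for all $N$ and all intervals $J\subset I$ with $|J|\le N^{-\alpha}$}.
\end{equation}
It holds for $\alpha=\frac32$, because $F\in L^\infty(I,L^{3/2})\subset L^\infty(I,H^{-1/2})$.

Assume \eqref{Ha} for some $\alpha\in(0,\frac32]$, and let $N_1\le N_2$ and $|J|\le N_2^{-\alpha}$. By Duhamel's formula, $P_{N_j}u$ is on $J$ a superposition of free solutions, cut off in time, whose data have total $L^2$-norm $\ls N_j^{-1}$. Lemma \ref{bil} and Minkowski's inequality give
$$\|\pd_x(P_{N_1}u\,P_{N_2}u)\|_{L^2(J,L^2)}\ls N_2^{-1}(1+N_2^{1-\alpha})^{\frac14}.$$
Only $N_2\gs N$ contribute to $P_NF$. If $|J|\le\ell$ and $\ell\ge N^{-\alpha}$, we divide $J$ into $O(\ell N_2^\alpha)$ intervals of length at most $N_2^{-\alpha}$. Summation over $N_1$ and $N_2$ then yields
\begin{equation}\label{boot}
\|P_NF\|_{L^2(J,L^2)}\ls\ell^{\frac12}N^{\frac\alpha2-1}(1+N^{1-\alpha})^{\frac14}\log(2N).
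\end{equation}
With $\alpha=\frac32$ and $\ell=N^{-4/5}$ this gives $\|P_NF\|_{L^1(J,L^2)}\ls N^{-21/20}\log(2N)$. Hence \eqref{Ha} holds for $\alpha=\frac45$. A second application of \eqref{boot}, now with $\alpha=\frac45$ and $\ell=1$, shows that
$$\|P_NF\|_{L^2(I,L^2)}\ls N^{-\frac{11}{20}}\log(2N).$$
Thus $F\in L^2(I,H^\sigma)$ for $\sigma=\frac{27}{50}$, and so
$$U(-t)u(t)\in L^2(I,H^1)\cap H^1(I,H^\sigma).$$
Extending this function by reflection and a cutoff, we obtain an extension of $u$ in $X_{1,0}\cap X_{\sigma,1}\subset X_{1-(1-\sigma)b,\,b}$. Since $1-(1-\sigma)b>\frac34$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
With Theorem \ref{global} at hand we can follow the Lyapunov argument of \cite{W,Y}. Write $Q=Q_c$ and $\mathcal L=-\pd_x^2+c-2Q$. We use two known facts about this operator on the line. Its lowest eigenvalue is $-\frac{5c}4$, see \cite[Section 3]{Y}. Its quadratic form is coercive in $H^1(\R)$ on the $L^2$-orthogonal complement of $Q$ and $Q'$, see \cite{W}.

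Let $5c<4\lambda_1$. Then $\mathcal L+|\eta|^2$ is uniformly positive for $\eta\in Y^*\setminus\{0\}$. Expansion in Fourier series in $y$ gives $\kappa,C>0$ such that
$$\int w\,(\mathcal L-\Delta_y)w\ge\kappa\|w\|_{H^1}^2-C\Big(\int wQ\Big)^2\qquad\text{whenever }\int wQ'=0.$$
Let $d(t)=\inf_{x_0}\|u(t)-Q(\cdot-x_0)\|_{H^1}$. As long as $d(t)$ is small, the implicit function theorem provides a translate $Q+w$ of $u(t)$ with $\int wQ'=0$ and $\|w\|_{H^1}\sim d(t)$. Conservation of mass gives $|\int wQ|\ls d(0)+d(t)^2$. The conserved functional $\mathcal S=\mathcal E+\frac c2\|\cdot\|_{L^2}^2$ satisfies
$$\mathcal S(Q+w)-\mathcal S(Q)=\frac12\int w\,(\mathcal L-\Delta_y)w-\frac13\int w^3.$$
Altogether $d(t)^2\ls d(0)^2+d(t)^3$. By continuity, $d(t)\ls d(0)$ for all $t$ if $d(0)$ is small.

Now let $5c>4\lambda_1$. Choose $\eta_*\in Y^*$ with $|\eta_*|^2=\lambda_1$ and put $\ell=1/|\eta_*|$. If $v$ is an $H^1$ solution of the ZK equation on $\R\times(\R/2\pi\ell\Z)$, then $v(t,x,\ell\,\eta_*\cdot y)$ solves \eqref{ZK} on $\R\times Y$, and this lifting multiplies $H^1$-norms by a constant. By \cite[Theorem 1.2]{Y} the line soliton on that cylinder is orbitally unstable for $\ell>2/\sqrt{5c}$, which is our assumption. Hence the planar soliton is unstable as well.
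\end{proof}

\begin{thebibliography}{99}

\bibitem{BHWY} E. Ba\c{s}ako\u{g}lu, W. Hu, Y. Wang, O. Y{\i}lmaz, \emph{Sharp $L^4$ Strichartz estimate for the Zakharov-Kuznetsov equation on $\R\times\T$}, arXiv:2610.37805.

\bibitem{BBZ} J. Bourgain, N. Burq, M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013).

\bibitem{CL} G. Cao-Labora, \emph{Low regularity analysis of the Zakharov-Kuznetsov equation on $\R\times\T$}, arXiv:2502.01818.

\bibitem{D} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. 26 (1951).

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{F} A. V. Faminskii, \emph{An initial-boundary value problem for three-dimensional Zakharov-Kuznetsov equation}, arXiv:1506.07092.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).

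\bibitem{G} A. Gr\"unrock, \emph{A remark on the modified Zakharov-Kuznetsov equation in three space dimensions}, Math. Res. Lett. 21 (2014).

\bibitem{GPS} A. Gr\"unrock, M. Panthee, J. Drumond Silva, \emph{On KP-II type equations on cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{HK} S. Herr, S. Kinoshita, \emph{Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher}, arXiv:2001.09047.

\bibitem{KS} S. Kinoshita, R. Schippa, \emph{Loomis-Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov-Kuznetsov equation}, J. Funct. Anal. 280 (2021).

\bibitem{KT} H. Koch, N. Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003).

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954).

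\bibitem{LPS} F. Linares, A. Pastor, J.-C. Saut, \emph{Well-posedness for the ZK equation in a cylinder and on the background of a KdV soliton}, Comm. Partial Differential Equations 35 (2010).

\bibitem{MP} L. Molinet, D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{NK} J. Nowicki-Koth, \emph{Low-regularity global well-posedness theory for the generalized Zakharov-Kuznetsov equation on $\R\times\T$ and polynomial growth of higher Sobolev norms}, arXiv:2603.24737.

\bibitem{O} S. Osawa, \emph{Local well-posedness for the Zakharov-Kuznetsov equation in Sobolev spaces}, arXiv:2207.04657.

\bibitem{OT} S. Osawa, H. Takaoka, \emph{Global well-posedness for Cauchy problems of Zakharov-Kuznetsov equations on cylindrical spaces}, Electron. J. Differential Equations (2024), No. 05.

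\bibitem{T} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. 123 (2001).

\bibitem{W} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986).

\bibitem{Y} Y. Yamazaki, \emph{Stability for line solitary waves of Zakharov-Kuznetsov equation}, J. Differential Equations 262 (2017); arXiv:1605.02584.

\bibitem{Zh} Y. Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. (1997).

\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974).

\end{thebibliography}

\end{document}
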